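\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,geometry}
\usepackage[hypertexnames=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
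\newcommand{\kb}{\overline{k}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\ob}{ob}
\newcommand{\Brnr}{\Br_{\mathrm{nr}}}

\begin{document}

\title[Brauer groups of symmetric products]{Unramified Brauer groups of symmetric products of arbitrary smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth, projective, geometrically integral variety over a field $k$, and let $n\ge2$. Liang, Liu and Zhang proved that $X$ and its $n$-fold symmetric product have the same unramified Brauer group modulo constants if $k$ is a number field and the geometric Picard group of $X$ is torsion-free. We compare the two groups with no assumption on $X$ or on $k$, including the $p$-primary torsion in characteristic $p$. Over a number field, the cokernel of the comparison map is an explicit finite group of alternating pairings which does not depend on $n$. The map is split injective for odd $n$. For even $n$ its kernel consists of the Poonen--Stoll classes of the Albanese variety, and it can be non-zero.
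\end{abstract}

\maketitle

\section{Introduction}

The Brauer group of a variety over a number field obstructs the local-global principle both for rational points and for $0$-cycles. Symmetric products connect the two settings, because $\Sym^n_X$ parametrizes the effective $0$-cycles of degree $n$ on $X$. If $X$ is smooth, projective and geometrically integral over a field $k$, evaluation on the generic such cycle defines a homomorphism
\[
\lambda\colon \Br(X)/\Br(k)\longrightarrow \Brnr(\Sym^n_X)/\Br(k).
\]

Yongqi Liang, Xingyu Liu and Hui Zhang proved in \cite[Theorem A]{LLZ26} that $\lambda$ is an isomorphism if $k$ is a number field and $\Pic(X_{\kb})$ is torsion-free. Their proof covers any field of characteristic $0$ over which $\Br_1(X)$ surjects onto $H^1(k,\Pic(X_{\kb}))$.

Yang Cao and Lin Zhou \cite{CZ26} then studied arbitrary smooth quasi-projective varieties in characteristic $0$, and pointed out that $\lambda$ need not be an isomorphism. Over an algebraically closed field, they showed that the Brauer group of a resolution of $\Sym^n_X$ is generated by $\Br(X)$ and by the cohomology of $\pi_1(X)^{\mathrm{ab}}$. Over a number field, they deduced that the image of $\Br(X)$ already cuts out the Brauer--Manin set. Earlier computations over separably closed fields concern curves \cite{BDH15,IJ20} and surfaces \cite{PP19}. These results leave the following question open.

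\begin{question*}
What are the kernel and the cokernel of $\lambda$ for an arbitrary $X$?
\end{question*}

We first give the answer over a number field $k$, with absolute Galois group $\Gamma$. Let $A$ be the Albanese variety of $X$ and put $N(X)=\NS(A_{\kb})^\Gamma$. Let $\Theta(X)$ be the group of continuous $\Gamma$-equivariant alternating pairings on $\pi_1(X_{\kb})^{\mathrm{ab}}$ with values in the discrete group $\kb^{\times}$. Weil pairings embed $N(X)\otimes\QQ/\ZZ$ into $\Theta(X)$, and we set
\[
Q(X)=\Theta(X)/(N(X)\otimes\QQ/\ZZ).
\]
For $\phi\in N(X)$, let $c_\phi\in H^1(k,A^\vee)$ be the class of the torsor of line bundles on $A_{\kb}$ of class $\phi$, studied by Bjorn Poonen and Michael Stoll \cite{PS99}. It has an image in $H^1(k,\Pic(X_{\kb}))=\Br_1(X)/\Br(k)$.

\begin{thmA}[Theorem~\ref{thm:global}]
Let $X$ be any smooth, projective, geometrically integral variety over a number field $k$, and let $n\geq2$. The group $Q(X)$ is finite.
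\begin{enumerate}[(a)]
\item If $n$ is odd, there is a split exact sequence
\[
0\to\Br(X)/\Br(k)\xrightarrow{\lambda}\Brnr(\Sym^n_X)/\Br(k)\to Q(X)\to0.
\]
\item If $n$ is even, there is an exact sequence
\[
N(X)/2\xrightarrow{\phi\mapsto c_\phi}\Br(X)/\Br(k)\xrightarrow{\lambda}\Brnr(\Sym^n_X)/\Br(k)\to Q(X)\to0,
\]
which up to isomorphism does not depend on $n$.
\end{enumerate}
\end{thmA}

If $\Pic(X_{\kb})$ is torsion-free, then $N(X)=Q(X)=0$ and we recover \cite[Theorem A]{LLZ26}. The parity of $n$ does matter: Example~\ref{ex:kernel} is a surface over $\QQ$ for which $\lambda$ is injective exactly when $n$ is odd.

Theorem A is deduced from a result over an arbitrary field, which needs two changes. First, $\Theta(X)$ becomes a group of commutator pairings on finite group schemes (Definition~\ref{def:theta}). In characteristic $\neq2$ these are all the alternating pairings. Second, since $H^3(k,\Gm)$ need not vanish, we use a natural enlargement $\Br^+$ of the Brauer group modulo constants. It sits in an exact sequence
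\[
0\to\Br(V)/\Br(k)\to\Br^+(V)\xrightarrow{d_V}H^3(k,\Gm).
\]

\begin{thmB}[Theorems~\ref{thm:extend} and~\ref{thm:main}]
Let $X$ be a smooth, projective, geometrically integral variety over any field $k$, and let $n\ge2$.
\begin{enumerate}[(a)]
\item One has $\Br(\Sym^n_X)=\Brnr(\Sym^n_X)$, although $\Sym^n_X$ may be singular.
\item If $n$ is odd, then $\Brnr(\Sym^n_X)/\Br(k)\simeq\ker(n\,d_X)\oplus Q(X)$.
\item If $n$ is even, the kernel of $\lambda\colon\Br^+(X)\to\Br^+(\Sym^n_X)$ consists of the images of the classes $c_\phi$. Its cokernel is the kernel of an explicit obstruction map on $Q(X)$, which is killed by $2$ and independent of $n$.
\end{enumerate}
If $X$ has a $0$-cycle of degree $1$, then for every $n\geq2$
\[
\Brnr(\Sym^n_X)/\Br(k)\simeq\Br(X)/\Br(k)\oplus Q(X).
\]
\end{thmB}

For a surface, this describes the Brauer groups of its Hilbert schemes of points in every characteristic. We show that the obstruction map in (c) vanishes over local and global fields of characteristic $\neq2$. We do not decide whether it can be non-zero over other fields.

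As an application, we find exactly how far the geometric hypothesis of \cite{LLZ26} can be weakened.

\begin{thmC}[Corollary~\ref{cor:criterion}]
In the situation of Theorem A, the map $\lambda$ is an isomorphism over every finite extension of $k$ if and only if $\Pic(X_{\kb})_\tors$ is finite cyclic or isomorphic to $(\QQ/\ZZ)^2$.
\end{thmC}

Several ideas in the proofs are borrowed. The fibration $\Sym^n_{X\times\PP^1}\to\PP^n$ is taken from \cite{LLZ26}. The classes that we attach to theta groups are a group-scheme version of the fundamental group classes of \cite{CZ26}, where symmetric products of curves also play a role. Transfers between symmetric products go back to Albrecht Dold \cite{Dol62}. The K\"unneth formula in flat cohomology is due to Alexei Skorobogatov \cite{Sko24}.

\subsection*{Organization of the paper}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:pairings} relates the cohomology of powers of $X$ to pairings and theta groups. In Section~\ref{sec:sym} we prove Theorem B, first over a separably closed field and then by Galois descent. Section~\ref{sec:global} contains the proofs of Theorems A and C, and examples.

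\section{Notation and Preliminaries}\label{sec:notation}

Unless stated otherwise, $k$ is an arbitrary field. We fix separable and algebraic closures $k_s\subset\kb$, and write $\Gamma=\Gal(k_s/k)$ and $V_s=V\times_kk_s$. The letter $X$ denotes a smooth, projective, geometrically integral $k$-variety. We assume $\dim X\geq1$, the case of a point being trivial. We fix $n\geq2$ and abbreviate $\Sym^n_X=X^n/S_n$ to $X^{(n)}$. The quotient map is $\pi\colon X^n\to X^{(n)}$, the projections of $X^n$ are $p_i$ and $p_{ij}$, and $\delta_n\colon X\to X^{(n)}$ is the diagonal.

We put $\Br(V)=H^2_{\text{\'et}}(V,\Gm)$, and $\Br(V)/\Br(k)$ is the quotient by the image of $\Br(k)$. For an integral variety $V$, the group $\Brnr(V)\subset\Br(k(V))$ is the intersection of the groups $\Br(R)$, where $R\supset k$ runs over the discrete valuation rings with fraction field $k(V)$.

Cohomology with coefficients in a finite group scheme, or in $\mu=\varinjlim\mu_m$, is flat cohomology. For a complex $\cK$ put $\cK_\mu=\cK\otimes^{L}\QQ/\ZZ[-1]$, so that
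\begin{equation}\label{eq:kummer}
0\to H^{i-1}(\cK)\otimes\QQ/\ZZ\to H^i(\cK_\mu)\to H^i(\cK)_\tors\to0
\end{equation}
is exact. By Kummer theory, $R\Gamma(V,\mu)=R\Gamma_{\text{\'et}}(V,\Gm)_\mu$. In particular $H^2(V,\mu)$ is an extension of $\Br(V)_\tors$ by $\Pic(V)\otimes\QQ/\ZZ$.

\begin{lemma}\label{lem:smooth}
Let $V$ be a smooth, geometrically integral $k$-variety.
\begin{enumerate}[(a)]
\item One has $\Brnr(V)\subset\Br(V)\subset\Br(k(V))$. Removing a closed subset of codimension $\geq2$ does not change $H^2(V,\mu)$.
\item If $\PP\to V$ is the projectivization of a vector bundle of rank $\geq2$, then $H^2(\PP,\mu)=H^2(V,\mu)\oplus(\cO(1)\otimes\QQ/\ZZ)$.
\item If $M/k$ is purely transcendental, then $\Pic(V)=\Pic(V_M)$ and the map $H^2(V,\mu)\to H^2(V_M,\mu)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:kummer}, it suffices to treat $\Pic$, where everything is standard, and $\Br$. Part (a) is purity \cite{Ces19}. For (b), one has $\Br(\PP^r_F)=\Br(F)$ for every field $F$ \cite[\S6.1]{CTS21}. So a class on $\PP$ comes from $\Br(k(V))$, and local sections and purity show that it lies in $\Br(V)$. Part (c) follows from the injectivity of $\Br(F)\to\Br(F(t))$.
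\end{proof}

For a proper, geometrically integral variety $V$, set
\[
\cK(V)=\tau_{\geq1}R\Gamma_{\text{\'et}}(V_s,\Gm),\qquad \Br^+(V)=\HH^2(k,\cK(V)).
\]
Here $\cK(V)$ lies in the derived category of discrete $\Gamma$-modules. There are exact sequences, functorial in $V$,
\begin{gather}
0\to\Br(V)/\Br(k)\to\Br^+(V)\xrightarrow{d_V}H^3(k,\Gm)\to H^3(V,\Gm),\label{eq:d}\\
0\to H^1(k,\Pic(V_s))\to\Br^+(V)\to\Br(V_s)^\Gamma\to H^2(k,\Pic(V_s)).\label{eq:plus}
\end{gather}
The map $d_V$ vanishes if $k$ is a local or global field, since then $H^3(k,\Gm)=0$. It also vanishes if $V$ has a $0$-cycle of degree $1$.

\begin{lemma}\label{lem:complex}
Consider complexes $\cK$ of discrete $\Gamma$-modules such that $H^i(\cK)=0$ for $i\le0$ and $H^2(\cK)$ is torsion.
\begin{enumerate}[(a)]
\item A morphism of such complexes which is bijective on $H^1(-)$ and on $H^2((-)_\mu)$ is bijective on $\HH^2(k,-)$.
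\item If $H^1(\cK)$ is torsion-free, then $\HH^2(k,\cK_\mu)=H^2(\cK_\mu)^\Gamma$, and $\HH^2(k,\cK)$ is the quotient of this group by $H^1(\cK)^\Gamma\otimes\QQ/\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the morphism is a quasi-isomorphism on $\tau_{\le2}$ by \eqref{eq:kummer}. In (b), the complex $\cK_\mu$ has no cohomology in degrees $\le1$, which gives the first claim. The second follows from the triangle $\cK_\mu\to\cK\to\cK\otimes\QQ$, because $\HH^i(k,\cK\otimes\QQ)=H^i(\cK)^\Gamma\otimes\QQ$.
\end{proof}

\section{Varieties with arbitrary Picard schemes}\label{sec:pairings}

\subsection{Cohomology of powers}
Let $G$ be a finite commutative $k$-group scheme with Cartier dual $G^\vee$, and let $V$ be projective and geometrically integral. The Leray spectral sequence and \cite[Proposition III.4.16]{Mil80} give a functorial exact sequence
\begin{equation}\label{eq:type}
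0\to H^1(k,G)\to H^1(V,G)\to\Hom_k(G^\vee,\bPic_{V/k})\xrightarrow{\ob}H^2(k,G).
\end{equation}
The image of a torsor in the third group is called its \emph{type}.

Let $P_m=\bPic_{X/k}[m]$, a finite group scheme, and let $\Pi_m=\Pi_m(X)$ be its Cartier dual. In characteristic $0$ this is the Galois module $\pi_1(X_{\kb})^{\mathrm{ab}}/m$. By a \emph{pairing} on $G$ we mean a bilinear $k$-morphism $G\times G\to\Gm$. The pairings on $\Pi_m$ form the group $B_m(X)=\Hom_k(\Pi_m,P_m)$, which we write additively. Put $B(X)=\varinjlim B_m(X)$. The transition maps are injective, and $B(X)=B(X_s)^\Gamma$.

For the rest of this subsection let $k$ be separably closed, and choose $x_0\in X(k)$. Let $t\in H^1(X,\Pi_m)$ be the torsor which is trivial at $x_0$ and whose type is the inclusion of $P_m$. Put $t_i=p_i^*t$.

\begin{proposition}[Skorobogatov]\label{prop:kunneth}
Every $c\in H^2(X^n,\mu_m)$ can be written uniquely as
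\[
c=\sum_ip_i^*b_i+\sum_{i<j}\omega_{ij}(t_i\cup t_j),\qquad b_i\in H^2(X,\mu_m),\quad\omega_{ij}\in B_m(X).
\]
\end{proposition}

\begin{proof}
The corresponding decomposition for a product of two pointed projective, geometrically integral varieties over any field is \cite[Theorem 1.3, Proposition 1.5]{Sko24}. The functor $\Pi_m$ commutes with products, so the statement follows by induction.
\end{proof}

Passing to the limit over $m$, we define the \emph{cross term} of $c\in H^2(X^n,\mu)$ as $\crs(c)=\omega_{12}\in B(X)$. Changing $x_0$ alters $t$ by a constant class, and this does not affect the cross term. Hence $\crs$ is functorial in $X$ and in $k$. If $c$ is $S_n$-invariant, then all the $b_i$ are equal and all the $\omega_{ij}$ are equal. For $c\in H^2(X^{(n)},\mu)$ we put $\crs(c)=\crs(\pi^*c)$.

Let $A$ be the Albanese variety of $X$, so that $A^\vee=(\bPic^0_{X/k})_{\mathrm{red}}$. The theory of divisorial correspondences \cite[Proposition 5.7.3]{CTS21} gives
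\begin{equation}\label{eq:pic}
\Pic(X^n)=\Pic(X)^{n}\oplus\bigoplus_{i<j}\Hom(A,A^\vee),\qquad
\Pic(X^n)^{S_n}=\Pic(X)\oplus N(X),
\end{equation}
where $N(X)=\NS(A)$ is the group of symmetric homomorphisms $A\to A^\vee$. We also call the $(1,2)$-component of a line bundle its cross term. Kummer theory embeds $\Hom(A,A^\vee)\otimes\QQ/\ZZ$, and hence $N(X)\otimes\QQ/\ZZ$, into $B(X)$. In characteristic $0$, the usual formula for first Chern classes identifies $\phi\otimes\frac1m$, up to sign, with the Weil pairing $e_m(x,\phi y)$ on the quotient $A[m]$ of $\Pi_m$.

Over an arbitrary field we put $N(X)=N(X_s)^\Gamma$.

\subsection{Theta groups}
A \emph{theta group} over $G$ is a central extension of $G$ by $\Gm$ \cite[\S23]{Mum70}. Its commutator is a pairing on $G$, and it is additive under Baer sums.

\begin{definition}\label{def:theta}
Let $\Theta(X)\subset B(X)$ be the subgroup of pairings which become, over $\kb$, the commutator of a theta group over some $\Pi_{m,\kb}$. Put
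\[
Q(X)=\Theta(X)/(N(X)\otimes\QQ/\ZZ).
\]
\end{definition}

Clearly $\Theta(X)=\Theta(X_s)^\Gamma$. The inclusion $N(X)\otimes\QQ/\ZZ\subset\Theta(X)$ follows from Proposition~\ref{prop:geometric}, and it is not used before that point.

\begin{remark}\label{rem:alt}
In characteristic $\neq2$, the group $\Theta(X)$ consists of all alternating pairings. Indeed, over $\kb$ an alternating pairing $\omega$ is the difference between a pairing $\beta$ and its transpose. On the odd part take $\beta=\omega/2$, and on the $2$-primary part, which is constant, use a basis. Viewed as a $2$-cocycle, $\beta$ defines the required theta group.

In characteristic $2$ the condition is stronger. The pairing $1+xy$ on $\alpha_2$ is alternating, but theta groups over a group of prime order are commutative \cite[\S23, Lemma 1]{Mum70}.
\end{remark}

\begin{lemma}\label{lem:thetadescent}
Let $k$ be separably closed and let $\omega$ be a pairing on $G$. Suppose that there is a surjection $G'\to G_{\kb}$ of finite commutative group schemes such that the pull-back of $\omega$ is the commutator of a theta group $\cG'$ over $G'$. Then $\omega$ is the commutator of a central extension of $G$ by some $\mu_r$, defined over $k$.
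\end{lemma}

\begin{proof}
Commutative extensions of a finite commutative group scheme by $\Gm$ split locally for the flat topology, and they split over $\kb$. Let $H$ be the kernel of $G'\to G_{\kb}$. Its preimage in $\cG'$ is central, so $H$ lifts to a central subgroup of $\cG'$. The quotient by this subgroup is a theta group over $G_{\kb}$ with commutator $\omega$.

Consider the stack of theta groups over $G$ with commutator $\omega$. It has an object over a finite extension of $k$. Any two objects are locally isomorphic, because their Baer difference is commutative. Their automorphism group is $G^\vee$. So the stack is a gerbe, with a class in $H^2(k,G^\vee)$. This group is zero, because $G^\vee$ is the kernel of a surjection of smooth commutative $k$-groups and $k$ is separably closed. Hence there is a theta group $\cG$ over $k$ with commutator $\omega$.

Finally, $\cG$ acts by translation on its functions of weight one, which form a vector space of dimension $r=|G|$. The determinant is a character of $\cG$ restricting to $z\mapsto z^r$ on $\Gm$. Its kernel is the required extension.
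\end{proof}

Let $\cG$ be a central extension of $G$ by $\mu_r$, with commutator $\omega$. For a $k$-scheme $V$, let $q_\cG\colon H^1(V,G)\to H^2(V,\mu_r)$ be the coboundary map, which sends a torsor to its gerbe of liftings to $\cG$. In group cohomology the next formula is due to Zarhin \cite{Zar74}; see also \cite[\S2]{PR12}.

\begin{lemma}\label{lem:quadratic}
One has $q_\cG(a+b)=q_\cG(a)+q_\cG(b)+\omega(a\cup b)$.
\end{lemma}

\begin{proof}
Pull $\cG$ back along the addition $G\times G\to G$, and subtract its pull-backs along the two projections. The coboundary of the resulting extension sends $(a,b)$ to $q_\cG(a+b)-q_\cG(a)-q_\cG(b)$. This extension has splittings $s_1,s_2$ over the two factors, and the commutator of $s_1(x)$ and $s_2(y)$ is $\omega(x,y)$. Lift a \v Cech cocycle $(a_{ij},b_{ij})$ to $s_1(a_{ij})s_2(b_{ij})$. The coboundary of the lift is $\omega(b_{ij},a_{jl})$, which represents $\omega(b\cup a)=\omega(a\cup b)$.
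\end{proof}

\subsection{Abelian varieties}

\begin{lemma}\label{lem:abelian}
Let $J$ be an abelian variety over an algebraically closed field, and let $c\in H^2(J,\mu_m)$. Put $e=2m^2$ and let $u\in H^1(J,J[e])$ be the class of the torsor $[e]\colon J\to J$. Then $c=q_\cG(u)$ for a central extension $\cG$ of $J[e]$ by $\mu_m$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:kunneth} to the pull-back of $c$ under the sum $J^r\to J$, and restrict to the diagonal. This gives $[r]^*c=rc+\binom r2c'$, with $c'\in H^2(J,\mu_m)$. Hence $[2m]^*c=0$.

Let $\mathfrak X\to J$ be a $\mu_m$-gerbe of class $c$. Then $[2m]$ lifts to a morphism $s\colon J\to\mathfrak X$, and $s'=s\circ[m]$ lifts $[e]$. Let $S$ be a scheme over the ground field and $g\in J[e](S)$, and denote translations by $\theta$. The sheaf of isomorphisms $s'\theta_g\simeq s'$ is the pull-back under $[m]$ of the $\mu_m$-torsor of isomorphisms $s\theta_{mg}\simeq s$ on $J_S$. Locally on $S$, such torsors are classified by $J^\vee[m]$, on which $[m]^*$ is zero. So $s'\theta_g\simeq s'$ locally on $S$.

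The pairs consisting of $g$ and an isomorphism $s'\theta_g\simeq s'$ therefore form a sheaf of groups $\cG$ which surjects onto $J[e]$. Since $\mu_m(J_S)=\mu_m(S)$, the kernel is $\mu_m$, and it is central. The morphism $s'$ induces a morphism $[J/\cG]\to\mathfrak X$ of $\mu_m$-gerbes over $J/J[e]=J$, which is necessarily an equivalence. The source is the gerbe of liftings of $u$. Thus $c=\pm q_\cG(u)$, and the sign can be absorbed into $\cG$.
\end{proof}

\section{Brauer groups of symmetric products}\label{sec:sym}

\subsection{Comparison homomorphisms}
Consider the sheaf $\cF=\pi_*\Gm$ on the small \'etale site of $X^{(n)}$. For a subgroup $H\subset S_n$, the sheaf $\cF^H$ is the direct image of $\Gm$ under the finite morphism $X^n/H\to X^{(n)}$. So it computes the $\Gm$-cohomology of $X^n/H$. For $r=1,2$, pull back along $X^{(r)}\times X^{(n-r)}\to X^{(r)}$ and apply the norm $\cF^{S_r\times S_{n-r}}\to\cF^{S_n}$. We obtain morphisms
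\[
\lambda_n\colon\cK(X)\to\cK(X^{(n)}),\qquad\nu_n\colon\cK(X^{(2)})\to\cK(X^{(n)}).
\]
The first induces the homomorphism $\lambda$ of \cite{LLZ26}.

\begin{lemma}\label{lem:transfer}
The following identities hold in the derived category:
\begin{gather*}
\pi^*\lambda_n=\sum_ip_i^*,\qquad\pi^*\nu_n=\sum_{i<j}p_{ij}^*\pi^*,\\
\delta_n^*\lambda_n=n,\qquad\delta_n^*\nu_n=\binom n2\delta_2^*,\qquad\nu_n\lambda_2=(n-1)\lambda_n.
\end{gather*}
In particular, $\crs\circ\lambda_n=0$ and $\crs\circ\nu_n=\crs$.
\end{lemma}

\begin{proof}
The norm $\cF^H\to\cF^{S_n}\subset\cF$ is the sum of the translates over $S_n/H$. This gives the first two identities, and restriction to the diagonal gives the next two. The morphism $\nu_n\lambda_2$ is the pull-back to $X\times X^{(n-1)}$, followed by
\[
\cF^{S_{n-1}}\subset\cF^{S_{n-2}}\to\cF^{S_2\times S_{n-2}}\to\cF^{S_n}.
\]
By transitivity of norms, this composite is $[S_{n-1}:S_{n-2}]=n-1$ times the norm of $\cF^{S_{n-1}}$.
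\end{proof}

\subsection{Descent of line bundles}
The next lemma needs an argument because the order of a stabilizer may be divisible by the characteristic.

\begin{lemma}\label{lem:descent}
Let $U\to X^{(n)}$ be \'etale, and let $\cL$ be an $S_n$-equivariant line bundle on $\widetilde U=U\times_{X^{(n)}}X^n$. Suppose that $(12)$ acts trivially on the restriction of $\cL$ to the locus $\{x_1=x_2\}$. Then $\cL$ descends to $U$.
\end{lemma}

\begin{proof}
Taking invariants commutes with flat base change. So we may assume $k=\kb$, and it suffices to find a generator of $\cL$ over the completed local ring $R$ of a closed point of $\widetilde U$ which is invariant under the stabilizer $H$ of that point. The group $H$ is a product of symmetric groups. Choosing the same local parameters at equal coordinates, we write $R$ as a power series ring in $n$ blocks of variables which are permuted by $H$.

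A generator of $\cL$ defines a cocycle $(u_g)$ of $H$ in $R^\times$. For a transposition $\tau\in H$, let $I_\tau\subset R$ be the ideal of its fixed locus. By hypothesis $u_\tau\equiv1\pmod{I_\tau}$, for every choice of generator. As transpositions generate $H$, all $u_g$ are congruent to $1$ modulo the maximal ideal $\mathfrak m$.

Suppose that $u_g\equiv1+a_g\pmod{\mathfrak m^{j+1}}$, with $a_g$ homogeneous of degree $j\geq1$. Then $(a_g)$ is a cocycle in the permutation module spanned by the monomials of degree $j$. By Shapiro's lemma, it is a coboundary provided that, for each monomial $w$ and each $g$ fixing $w$, the coefficient of $w$ in $a_g$ vanishes. This coefficient is additive in $g$, and the stabilizer of $w$ is generated by transpositions. So we may take $g=\tau$.

Since $\tau a_\tau=-a_\tau$, the element $a_\tau$ is a linear combination of differences $w'-\tau w'$ and of $\tau$-fixed monomials. The differences lie in $I_\tau$, and so does $a_\tau$. Distinct $\tau$-fixed monomials remain distinct monomials modulo $I_\tau$. Hence their coefficients vanish.

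We can therefore multiply the generator by an element of $1+\mathfrak m^j$ so that all $u_g\equiv1\pmod{\mathfrak m^{j+1}}$. In the limit we obtain an invariant generator.
\end{proof}

\begin{proposition}\label{prop:pic}
\leavevmode
\begin{enumerate}[(a)]
\item The map $\Br(X^{(n)})\to\Br(k(X^{(n)}))$ is injective. In particular, $\Br(X^{(n)})$ is torsion.
\item If $k=k_s$, then $\pi^*\colon\Pic(X^{(n)})\to\Pic(X^n)^{S_n}$ is bijective.
\item If $k=k_s$, there is a torsor $t^{(n)}\in H^1(X^{(n)},\Pi_m)$ with $\pi^*t^{(n)}=\sum_it_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\varpi\colon\mathcal X=[X^n/S_n]\to X^{(n)}$ be the map from the quotient stack. The Leray spectral sequence gives an exact sequence
\[
\Pic(\mathcal X)\to H^0(X^{(n)},R^1\varpi_*\Gm)\to\Br(X^{(n)})\to\Br(\mathcal X).
\]
A section of $R^1\varpi_*\Gm$ is locally given by equivariant line bundles. On each of them, $(12)$ acts along $\{x_1=x_2\}$ by a unit of square $1$. These units glue over the integral scheme $\{x_1=x_2\}\subset X^n$, so they define a single sign. After twisting by the sign character of $S_n$ if necessary, this sign is $1$, and then the section vanishes by Lemma~\ref{lem:descent}. So the first arrow is surjective and the last is injective. Finally, the Brauer group of the regular Deligne--Mumford stack $\mathcal X$ injects into that of any dense open substack \cite[Proposition 2.5]{AM20}, and $\mathcal X$ is generically a scheme.

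(b) Normalize isomorphisms of line bundles at the fixed point $(x_0,\dots,x_0)$. Then an invariant class has a unique linearization which is trivial at that point. For this linearization the sign in (a) is $1$, so the bundle descends. Conversely, the linearization of a bundle pulled back from $X^{(n)}$ is trivial at the fixed point, so uniqueness gives injectivity.

(c) Let $S$ be a $k$-scheme and $\cL$ a line bundle on $X_S$. Any finite set of points in a fibre of $X_S\to S$ has a neighbourhood on which $\cL$ has a generator $\ell$. The invariant generators $\ell^{\boxtimes n}$ show that $\cL^{\boxtimes n}$ descends to $X^{(n)}_S$. This defines a homomorphism $\bPic_{X/k}\to\bPic_{X^{(n)}/k}$ whose composite with $\pi^*$ is $\sum p_i^*$. Let $t^{(n)}$ be the torsor which is trivial at $\delta_n(x_0)$ and whose type is the restriction of this homomorphism to $P_m$. The formula follows from \eqref{eq:type}.
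\end{proof}

\subsection{A smooth model and its generic fiber}
We avoid resolution of singularities by using an explicit open variety. Put $Z=X\times\PP^1$, and let $W\subset\mathrm{Hilb}^n(Z)$ be the open subscheme of curvilinear subschemes, that is, of subschemes of geometric embedding dimension $\leq1$. These are local complete intersections, and locally they lie on smooth curves. Hence $W$ is smooth, and $(Z^n\setminus\Delta)/S_n$ is dense in it, where $\Delta$ is the union of the diagonals. The Hilbert--Chow morphism gives morphisms
\[
\rho\colon W\to X^{(n)},\qquad f\colon W\to(\PP^1)^{(n)}=\PP^n.
\]
The generic fiber of $\rho$ is a Weil restriction of $\PP^1$, so it is rational. Using the properness of $X^{(n)}$, Proposition~\ref{prop:pic}(a) and Lemma~\ref{lem:smooth}(a), we get injections
\begin{equation}\label{eq:sandwich}
\Br(X^{(n)})\hookrightarrow\Brnr(X^{(n)})\hookrightarrow\Br(W).
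\end{equation}

Let $M=k((\PP^1)^n)$, $K=M^{S_n}$ and $L=M^{S_{n-1}}$, where $S_{n-1}$ is the stabilizer of $1$. As in \cite[\S4.2]{LLZ26}, the generic fiber of $f$ is
\[
Y=X_M^n/S_n=\Res_{L/K}(X_L),\qquad\text{and}\qquad Y_M=X^n_M.
\]

In the rest of this subsection $k$ is separably closed. By Hilbert's Theorem 90, $\Pic(Y)$ injects into $\Pic(X^n_M)^{S_n}=\Pic(X^n)^{S_n}$. So Proposition~\ref{prop:pic}(b) gives
\begin{equation}\label{eq:picY}
\rho^*\colon\Pic(X^{(n)})\xrightarrow{\ \simeq\ }\Pic(Y).
\end{equation}

Let $c\in H^2(W,\mu)$. Since $\dim Z\geq2$, its pull-back to $Z^n\setminus\Delta$ extends uniquely to $Z^n$. By Lemma~\ref{lem:smooth}(b), the extension is the sum of a class
\[
c^\natural\in H^2(X^n,\mu)^{S_n}
\]
and an element of $\Pic((\PP^1)^n)\otimes\QQ/\ZZ$. Note that $(\rho^*c_0)^\natural=\pi^*c_0$ for $c_0\in H^2(X^{(n)},\mu)$.

\begin{lemma}\label{lem:inj}
If $c^\natural=0$, then $c|_Y=0$.
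\end{lemma}

\begin{proof}
The subschemes of $\{x_0\}\times\PP^1$ form a section $\PP^n\to W$ of $f$, and so give a point $y_0\in Y(K)$. We have $y_0^*c=0$ in $H^2(K,\mu)=\Br(K)$, because $\Br(\PP^n)=0$. By hypothesis, $c$ also vanishes on $Y_M$.

The point $y_0$ splits the Hochschild--Serre spectral sequence of $M/K$ off that of $Y_M\to Y$, with coefficients in $\mu$. In the complement, the row $0$ vanishes, and the row $1$ is the cohomology of $\Pic(Y_M)_\tors=(\Pic(X)_\tors)^n$. Hence the classes on $Y$ which vanish at $y_0$ and on $Y_M$ form the group $H^1(S_n,(\Pic(X)_\tors)^n)$. In the same way, the classes on $X_L$ which vanish at $x_0$ and on $X_M$ form the group $H^1(S_{n-1},\Pic(X)_\tors)$.

The map $X_M\to X_M^n$, $x\mapsto(x,x_0,\dots,x_0)$, descends to a morphism $j\colon X_L\to Y$. On the two groups above, $j^*$ is restriction to $S_{n-1}$ followed by the first projection. This is the isomorphism of Shapiro's lemma. So it suffices to prove $j^*c=0$.

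View $\PP^{n-1}$ as the space of effective divisors $D$ of degree $n-1$ on $\PP^1$. Then $j$ is the restriction of the rational map
\[
X\times\PP^1\times\PP^{n-1}\dashrightarrow W,\qquad(x,s,D)\mapsto\{(x,s)\}\sqcup(\{x_0\}\times D).
\]
This map is defined outside $\{x=x_0,\ s\in D\}$, which has codimension $\geq2$. By Lemma~\ref{lem:smooth}(a) and (b), the class $j^*c$ comes from $H^2(X,\mu)$. It vanishes on $X_M$, so it is zero by Lemma~\ref{lem:smooth}(c).
\end{proof}

\begin{lemma}\label{lem:commutator}
For every $c\in H^2(W,\mu)$, one has $\crs(c^\natural)\in\Theta(X)$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed.

\emph{Step 1: if $C$ is a smooth projective connected curve and $b\in H^2(C^{(n)},\mu)$, then $\crs(b)\in\Theta(C)$.} Choose a base point $x_0\in C(k)$. Restrict $b$ along $C^{(2)}\to C^{(n)}$, $D\mapsto D+(n-2)x_0$, and apply $\nu_r$ with $r$ large. Both operations preserve cross terms, so we may assume that $n$ is large.

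Then the Abel--Jacobi map $C^{(n)}\to J$ is a projective bundle, and $\lambda_n(\cO(x_0))$ has degree $1$ on its fibers. Classes in the image of $\lambda_n$ have cross term zero. So by Lemma~\ref{lem:smooth}(b) we may assume that $b$ comes from $J$, and by Lemma~\ref{lem:abelian} it is then the pull-back of some $q_\cG(u)$. By \eqref{eq:type}, the restriction of $u$ to $C$ is $h_*t$ for a homomorphism $h\colon\Pi_e(C)\to J[e]$. As $u$ is defined by an isogeny, its pull-back to $C^n$ is $\sum h_*t_i$. By Lemma~\ref{lem:quadratic}, $\crs(b)$ is the commutator of $h^*\cG$.

\emph{Step 2: for each $m$, there is a smooth projective connected curve $C\subset X$ such that $\Pi_m(C)\to\Pi_m(X)$ is surjective.} Suppose $\dim X\geq2$, and let $H\subset X$ be a smooth hypersurface section of large degree. Then $H^1(X,\cL(-H))=0$ for the finitely many $\cL\in P_m(k)$. For $\cL=\cO_X$, this shows that $P_m\to\bPic_{H/k}$ is injective on Lie algebras. If $\cL|_H$ is trivial, it shows that the torsion bundle $\cL$ has a non-zero section, so $\cL$ is trivial. Thus $P_m\to\bPic_{H/k}$ has trivial kernel. Induction and Cartier duality give the claim.

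\emph{Step 3.} Let $\omega=\crs(c^\natural)$ lie in $B_m(X)$, and choose $C$ as in Step 2. The embedding $C\times\{0\}\subset Z$ gives a morphism $C^{(n)}=\mathrm{Hilb}^n(C)\to W$. Let $b$ be the pull-back of $c$. The classes $\pi^*b$ and $c^\natural|_{C^n}$ agree outside the diagonals $\Delta_{ij}\subset C^n$. By \eqref{eq:kummer} and Lemma~\ref{lem:smooth}(a), they differ by a sum $\sum\cO(\Delta_{ij})\otimes a_{ij}$ with $a_{ij}\in\QQ/\ZZ$. Only $\Delta_{12}$ contributes to the cross term of this sum. The line bundle of the diagonal of $C^2$ descends to $C^{(2)}$ by Proposition~\ref{prop:pic}(b). So Step 1 applies both to $b$ and to this contribution, and the pull-back of $\omega$ lies in $\Theta(C)$. Lemma~\ref{lem:thetadescent} now gives $\omega\in\Theta(X)$.
\end{proof}

\begin{proposition}\label{prop:geometric}
Let $k$ be separably closed. Then $\rho^*\colon\Br(X^{(n)})\to\Br(W)$ is bijective, and the sequences
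\begin{gather*}
0\to\Pic(X)\xrightarrow{\lambda_n}\Pic(X^{(n)})\xrightarrow{\crs}N(X)\to0,\\
0\to H^2(X,\mu)\xrightarrow{\lambda_n}H^2(X^{(n)},\mu)\xrightarrow{\crs}\Theta(X)\to0
\end{gather*}
are exact.
\end{proposition}

\begin{proof}
The first sequence follows from \eqref{eq:pic} and Proposition~\ref{prop:pic}(b).

Let $I\subset H^2(X^n,\mu)^{S_n}$ be the subgroup of classes whose cross term lies in $\Theta(X)$. By Lemma~\ref{lem:commutator}, it contains every $c^\natural$, and in particular the image of $\pi^*$. By Proposition~\ref{prop:kunneth}, the map $\pi^*\lambda_n$ identifies $H^2(X,\mu)$ with the kernel of $\crs$ on $I$. Given $\omega\in\Theta(X)$, Lemma~\ref{lem:thetadescent} provides a central extension $\cG$ of some $\Pi_m$ by some $\mu_r$ with commutator $\omega$. By Lemma~\ref{lem:quadratic},
\[
\pi^*q_\cG(t^{(n)})=\sum_ip_i^*q_\cG(t)+\sum_{i<j}\omega(t_i\cup t_j).
\]
Hence $\crs$ maps $I$ onto $\Theta(X)$, and $\pi^*$ maps $H^2(X^{(n)},\mu)$ onto $I$.

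Suppose $\pi^*c_0=0$. Then $\rho^*c_0|_Y=0$ by Lemma~\ref{lem:inj}. By Proposition~\ref{prop:pic}(a), the class $c_0$ lies in $\Pic(X^{(n)})\otimes\QQ/\ZZ$, and so it is zero by \eqref{eq:picY}. This proves the exactness of the second sequence.

Finally, lift $\alpha\in\Br(W)$ to $c\in H^2(W,\mu)$, and choose $c_0$ with $\pi^*c_0=c^\natural$. By Lemma~\ref{lem:inj}, $c-\rho^*c_0$ vanishes at the generic point of $W$. So $\alpha$ comes from $\Br(X^{(n)})$. Injectivity is \eqref{eq:sandwich}.
\end{proof}

\subsection{Descent to an arbitrary field}
The field $k$ is again arbitrary.

\begin{theorem}\label{thm:extend}
One has $\Br(X^{(n)})=\Brnr(X^{(n)})=\Br(W)$.
\end{theorem}

\begin{proof}
By \eqref{eq:sandwich}, it suffices to show that $\Br(X^{(n)})\to\Br(W)$ is surjective. Let $W^\circ\subset W$ be the open subset of subschemes which embed into $\PP^1$ under the projection. It is the Weil restriction of $X\times\mathcal U$ along the universal divisor $\mathcal U\to\PP^n$. So $W^\circ\to\PP^n$ is smooth and surjective, and its geometric fibers are products of jet schemes of $X$, hence integral. Its generic fiber $Y$ is proper.

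It follows that the units on $W_s^\circ$, and hence on $W_s$, are constant, and that the kernel of $\Pic(W_s^\circ)\to\Pic(Y_s)$ is $\Pic(\PP^n_s)=\ZZ$. Therefore $\Lambda=\ker(\Pic(W_s)\to\Pic(Y_s))$ is an extension of $\ZZ$ by the permutation module on the prime divisors of $W_s$ outside $W^\circ_s$. In particular $H^1(k,\Lambda)=0$.

By \eqref{eq:picY} and Proposition~\ref{prop:geometric}, the cone of
\[
\rho^*\colon\tau_{\le2}R\Gamma(X_s^{(n)},\Gm)\to\tau_{\le2}R\Gamma(W_s,\Gm)
\]
is $\Lambda[-1]$. Taking $\HH^2(k,-)$ gives an exact sequence $\Br(X^{(n)})\to\Br(W)\to H^1(k,\Lambda)=0$.
\end{proof}

We now define the boundary maps which appear for even $n$. For $\phi\in N(X)$, let $c_\phi\in H^1(k,A^\vee)$ be its coboundary in the sequence
\begin{equation}\label{eq:PS}
0\to A^\vee(k_s)\to\Pic(A_s)\to N(X_s)\to0.
\end{equation}
Let $\partial^1(\phi)\in\Br^+(X)$ be the image of $c_\phi$ under \eqref{eq:plus}. A pairing $\omega\in\Theta(X)$ is a homomorphism $\Pi_m\to P_m\subset\bPic_{X/k}$. By \eqref{eq:type}, the class $\ob(\omega)\in H^2(k,P_m)$ is the obstruction to the existence of a $P_m$-torsor of type $\omega$ on $X$. Let $\partial^2(\omega)\in\HH^3(k,\cK(X))$ be its image under the natural map, which is recalled in the proof below. In characteristic $0$ this map is induced by $P_m(\kb)[-1]\to\Pic(X_{\kb})[-1]\to\cK(X)$.

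\begin{theorem}\label{thm:main}
Let $X$ be a smooth, projective, geometrically integral variety over a field $k$, and let $n\geq2$.
\begin{enumerate}[(a)]
\item If $n$ is odd, there is an isomorphism $\Br^+(X)\oplus Q(X)\simeq\Br^+(X^{(n)})$ which is $\lambda_n$ on the first summand. It restricts to an isomorphism
\[
\ker(n\,d_X)\oplus Q(X)\simeq\Brnr(X^{(n)})/\Br(k).
\]
\item If $n$ is even, there is an exact sequence
\[
N(X)\xrightarrow{\partial^1}\Br^+(X)\xrightarrow{\lambda_n}\Br^+(X^{(n)})\to Q(X)\xrightarrow{\partial^2}\HH^3(k,\cK(X)).
\]
It is isomorphic to the sequence for $n=2$, by an isomorphism which identifies $\Brnr(X^{(n)})/\Br(k)$ with $\ker(\frac n2d_{X^{(2)}})$.
\item The maps $\partial^1$ and $\partial^2$ are killed by $2$. If $X$ has a $0$-cycle of odd degree, they vanish and the resulting short exact sequence splits.
\item If $\omega\in\Theta(X)$ is the cross term, over $k_s$, of a class in $H^2(X\times_kX,\mu)$, then $\partial^2(\omega)=0$.
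\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The case $n=2$.} Choose an exact triangle
\begin{equation}\label{eq:triangle}
\cK(X)\xrightarrow{\lambda_2}\cK(X^{(2)})\xrightarrow{\kappa}\cC\xrightarrow{\partial}\cK(X)[1].
\end{equation}
If we forget the Galois action, $\lambda_2$ has a retraction, namely pull-back along $x\mapsto x+x_0$ for some $x_0\in X(k_s)$. So $\kappa$ and $\kappa_\mu$ are surjective on cohomology. By Propositions~\ref{prop:pic}(a) and~\ref{prop:geometric}, the complex $\cC$ is as in Lemma~\ref{lem:complex}, and cross terms give
\[
H^1(\cC)=N(X_s),\qquad H^2(\cC_\mu)=\Theta(X_s).
\]
Hence $\HH^1(k,\cC)=N(X)$, and $\HH^2(k,\cC)=Q(X)$ by Lemma~\ref{lem:complex}(b). The triangle gives the sequence in (b) for $n=2$, with boundary maps induced by $\partial$. We identify these with $\partial^1$ and $\partial^2$ at the end of the proof.

Since $\delta_2^*\lambda_2=2$, we have $2\partial=0$. For a closed point $P\in X$, pull back along $X\times P\to X^{(2)}$ and take the norm to $X$. This defines $r_P\colon\cK(X^{(2)})\to\cK(X)$. We have $r_P\lambda_2=\deg P$ by Lemma~\ref{lem:transfer}, because $P_s$ has no higher \'etale cohomology. If some $\deg P$ is odd, an integral combination of $r_P$ and $\delta_2^*$ is a retraction of $\lambda_2$. This proves (c) for $n=2$, and the next step extends it to all even $n$.

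\emph{Even $n$.} Put $T=\nu_n-\frac{n-2}2\lambda_n\delta_2^*\colon\cK(X^{(2)})\to\cK(X^{(n)})$. By Lemma~\ref{lem:transfer},
\[
T\lambda_2=\lambda_n,\qquad\crs\circ T=\crs,\qquad\delta_n^*T=\tfrac n2\delta_2^*.
\]
By Proposition~\ref{prop:geometric} and Lemma~\ref{lem:complex}(a), $T$ induces an isomorphism $\Br^+(X^{(2)})\simeq\Br^+(X^{(n)})$. Functoriality of \eqref{eq:d} gives $d_{X^{(n)}}=d_X\delta_n^*$ for every $n$. Hence $d_{X^{(n)}}T=\frac n2d_{X^{(2)}}$, and (b) follows from Theorem~\ref{thm:extend}.

\emph{Odd $n$.} Put $T=\nu_n-\frac{n-1}2\lambda_n\delta_2^*$. This time
\[
T\lambda_2=0,\qquad\crs\circ T=\crs,\qquad\delta_n^*T=0.
\]
So $T=g\kappa$ for some $g\colon\cC\to\cK(X^{(n)})$. The morphism $h=\delta_n^*g$ satisfies $h\kappa=0$. It therefore factors through $\partial$, and $2h=0$. Put $g'=g-\lambda_nh$. Then $\delta_n^*g'=(1-n)h=0$, and $g'\kappa$ still preserves cross terms. By Proposition~\ref{prop:geometric} and Lemma~\ref{lem:complex}(a), the morphism
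\[
(\lambda_n,g')\colon\cK(X)\oplus\cC\to\cK(X^{(n)})
\]
is bijective on $\HH^2(k,-)$. Under this bijection $d_{X^{(n)}}=d_X\delta_n^*$ becomes $(n\,d_X,0)$. Together with Theorem~\ref{thm:extend}, this proves (a).

\emph{The boundary maps.} Signs do not matter here, since $2\partial=0$. Let $\mathcal D$ be the cone of $p_2^*\colon\cK(X)\to\cK(X^2)$, and form the triangle
\begin{equation}\label{eq:triangle2}
\cK(X)\xrightarrow{p_1^*}\mathcal D\to\cC'\to\cK(X)[1].
\end{equation}
By \eqref{eq:pic} and Proposition~\ref{prop:kunneth}, we have $H^1(\cC')=\Hom(A_s,A_s^\vee)$ and $H^2(\cC'_\mu)=B(X_s)$, and the lower cohomology groups of $\cC'$ and $\cC'_\mu$ vanish. Since $\pi^*\lambda_2=p_1^*+p_2^*$, the map $\pi^*$ extends to a morphism from \eqref{eq:triangle} to \eqref{eq:triangle2} which is the identity on $\cK(X)$. It induces the inclusions $N(X)\subset\Hom_k(A,A^\vee)$ on $\HH^1(k,-)$ and $\Theta(X)\subset B(X)$ on $\HH^2(k,(-)_\mu)$. So the boundary maps can be computed from \eqref{eq:triangle2}. In particular, the second one kills the pairings described in (d).

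The first boundary map is the coboundary of
\[
0\to\Pic(X_s)\xrightarrow{p_1^*}\Pic(X_s^2)/p_2^*\Pic(X_s)\to\Hom(A_s,A_s^\vee)\to0.
\]
The morphism $X^2\to A$, $(x,y)\mapsto[x-y]$, is defined over $k$. Pull-back along it maps \eqref{eq:PS} to this sequence, and up to sign it induces the inclusions on the outer terms. So the first boundary map is $\partial^1$.

For the second, let $\mathcal R=\tau_{\geq1}R\sigma_*\mu_m$ on the big flat site of $k$, where $\sigma\colon X\to\Spec k$ is the structure morphism. The map $R\Gamma(k_s,\mathcal R)\to R\Gamma(X_s,\mathcal R)$ is the first arrow of \eqref{eq:triangle2}, tensored in the derived sense with $\ZZ/m[-1]$. The lowest cohomology sheaf of $\mathcal R$ gives a morphism $P_m[-1]\to\mathcal R$, and hence the natural map
\[
H^2(k,P_m)\to\HH^3(k,\cK(X)_\mu)\to\HH^3(k,\cK(X)).
\]
The sequence \eqref{eq:type} for $G=P_m$ is the hypercohomology sequence of the cone of $R\Gamma(k_s,P_m)\to R\Gamma(X_s,P_m)$. So $P_m[-1]\to\mathcal R$ maps it to the hypercohomology sequence of the triangle obtained by applying $(-)_\mu$ to \eqref{eq:triangle2}. By \cite[Propositions 1.1 and 1.5]{Sko24}, this Leray map agrees with the cup product map of Proposition~\ref{prop:kunneth}. That is, the induced map $\Hom_k(\Pi_m,P_m)\to B(X)$ is the inclusion, up to sign and transposition. On $\Theta(X)$ transposition is itself a sign. So the second boundary map is $\partial^2$.
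\end{proof}

If $X$ has a $0$-cycle of degree $1$, then $d_X=0$ and $d_{X^{(n)}}=d_X\delta_n^*=0$. This gives the last assertion of Theorem B.

\section{Arithmetic applications}\label{sec:global}

\subsection{Vanishing of the obstruction}

\begin{proposition}\label{prop:PT}
Let $k$ be a local or global field of characteristic $\neq2$, and put $\mu'=\mu_{2^\infty}(k_s)$. Let $G$ be a finite $\Gamma$-module of $2$-power order, and put $E=G\rtimes\Gamma$. Then the restriction $H^2(E,\mu')\to H^2(G,\mu')^\Gamma$ is surjective.
\end{proposition}

\begin{proof}
Let $u\colon E\to G$ be the tautological $1$-cocycle, which is the identity on $G$ and zero on $\Gamma$. The subgroup $\Gamma$ splits off the row $0$ of the Hochschild--Serre spectral sequence. Writing a subscript $0$ for the classes which vanish on $\Gamma$, we get an exact sequence
\[
H^2(E,\mu')_0\to H^2(G,\mu')^\Gamma\xrightarrow{d_2}H^2(k,G^\vee)\to H^3(E,\mu')_0.
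\]
By multiplicativity of the spectral sequence, the last map is cup product with $u$, up to sign. Let $z$ be a cocycle whose class lies in the image of $d_2$. We must show that $[z]=0$.

Suppose first that $k$ is local, and let $x\in G^\Gamma$. The group $H^2(\langle x\rangle,\mu')$ vanishes, because $\langle x\rangle$ is cyclic and $\mu'$ is divisible. By functoriality of $d_2$, the image of $[z]$ in $H^2(k,\langle x\rangle^\vee)$ is zero. Hence $[z]\cup x=0$ for all $x\in G^\Gamma$, and $[z]=0$ by local duality \cite[I, \S2]{Mil06}. This includes the archimedean case.

Now let $k$ be global. By the local case, for each place $v$ we can write $z=d\gamma_v$ on the decomposition group $\Gamma_v$. By the exact sequence, $z\cup u=db$ for a $2$-cochain $b$ of $E$. The restriction of $b$ to $\Gamma$ is a cocycle. After subtracting its inflation, we may assume that $b$ vanishes on $\Gamma$. Then
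\[
\beta_v=\gamma_v\cup u-b
\]
is a $2$-cocycle of $G\rtimes\Gamma_v$ which vanishes on $\Gamma_v$.

Let $x$ be a $1$-cocycle of $\Gamma$ in $G$ whose class is everywhere locally trivial. It defines a section $s\colon\Gamma\to E$ with $s^*u=x$, and $z\cup x=d(s^*b)$. By Tate's explicit formula \cite[I, \S4]{Mil06}, the Poitou--Tate pairing of $[z]$ and $[x]$ is, up to sign,
\[
\sum_v\mathrm{inv}_v(\gamma_v\cup x-s^*b)=\sum_v\mathrm{inv}_v(s^*\beta_v).
\]
On each $\Gamma_v$, the section $s$ is conjugate under $G$ to the standard section. So each $s^*\beta_v$ is a coboundary, and the sum is zero. The Poitou--Tate pairing between the locally trivial classes of $H^2(k,G^\vee)$ and of $H^1(k,G)$ is perfect \cite[Theorem I.4.10]{Mil06}. Hence $[z]=0$.
\end{proof}

\begin{corollary}\label{cor:vanish}
If $k$ is a local or global field of characteristic $\neq2$, then $\partial^2=0$.
\end{corollary}

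\begin{proof}
Since $2\partial^2=0$ and $\Theta(X)$ is torsion, it suffices to consider a pairing $\omega\in\Theta(X)$ on $G=\Pi_m$ with $m$ a power of $2$. This group scheme is \'etale. The commutator identifies $H^2(G(k_s),\mu')$ with the group of alternating pairings on $G(k_s)$. By Proposition~\ref{prop:PT}, there is a class $\beta\in H^2(E,\mu')$ whose restriction to $G(k_s)$ is an extension $\cG$ with commutator $\omega$.

Consider the homomorphism $p_1^*-p_2^*\colon P_m\to\bPic_{X^2/k}$. By functoriality of \eqref{eq:type}, we have $\ob(p_1^*)=\ob(p_2^*)$. So there is a $G$-torsor of this type on $X^2$, and over $k_s$ it equals $t_1-t_2$. It defines a homomorphism $\pi_1(X^2)\to E$ over $\Gamma$. The pull-back of $\beta$ is a class in $H^2(X^2,\mu)$ which becomes $\pm q_\cG(t_1-t_2)$ over $k_s$. By Lemma~\ref{lem:quadratic}, its cross term is $\mp\omega$. Now apply Theorem~\ref{thm:main}(d).
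\end{proof}

\subsection{Number fields}

\begin{theorem}\label{thm:global}
Let $k$ be a local or global field of characteristic $\neq2$, and let $n\ge2$. Then the cokernel of
\[
\lambda\colon\Br(X)/\Br(k)\to\Brnr(X^{(n)})/\Br(k)
\]
is $Q(X)$. For odd $n$, the map $\lambda$ is split injective. For even $n$, it is isomorphic to the map for $n=2$, and its kernel is the image of $\partial^1\colon N(X)/2\to\Br(X)/\Br(k)$. If $k$ is a number field, then $Q(X)$ is finite.
\end{theorem}

\begin{proof}
As $H^3(k,\Gm)=0$, everything except finiteness follows from Theorems~\ref{thm:extend} and~\ref{thm:main} and Corollary~\ref{cor:vanish}.

If a finite group $H$ acts on a lattice $\Lambda$, then the quotient of $(\Lambda\otimes\QQ/\ZZ)^H$ by $\Lambda^H\otimes\QQ/\ZZ$ is the finite group $H^1(H,\Lambda)$. For a finite Galois extension $l/k$, apply this to $N(X_l)$. It shows that $Q(X)\to Q(X_l)$ has finite kernel, so we may assume $X(k)\neq\varnothing$. Next apply it to the action of $S_2$ on $\Hom_k(A,A^\vee)$. Exchanging the factors of $X^2$ fixes the alternating pairings, so the map
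\[
Q(X)\to B(X)/(\Hom_k(A,A^\vee)\otimes\QQ/\ZZ)
\]
has finite kernel. By \cite[Theorem 1.3]{Sko24} and Kummer theory, the target is the cokernel of $\Br(X)\oplus\Br(X)\to\Br(X\times X)$. Over a number field this cokernel is finite, by a theorem of Skorobogatov and Zarhin \cite[Theorem B]{SZ14}.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $k$ be a number field and fix $n\geq2$. Then $\lambda$ is an isomorphism for $X_l$ for every finite extension $l/k$ if and only if $\Pic(X_{\kb})_\tors$ is finite cyclic or isomorphic to $(\QQ/\ZZ)^2$.
\end{corollary}

\begin{proof}
Write $\Pic(X_{\kb})_\tors\simeq(\QQ/\ZZ)^{2g}\oplus F$, where $g=\dim A$ and $F$ is finite. Then $\pi_1(X_{\kb})^{\mathrm{ab}}\simeq\widehat\ZZ^{2g}\oplus F$. Let $r\leq g^2$ be the Picard number of $A_{\kb}$. By Remark~\ref{rem:alt},
\[
\varinjlim_lQ(X_l)=Q(X_{\kb})\simeq(\QQ/\ZZ)^{g(2g-1)-r}\oplus F^{2g}\oplus{\textstyle\bigwedge^2}F.
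\]
If $\lambda$ is surjective over every $l$, this group vanishes. So either $g=0$ and $F$ is cyclic, or $g=1$ and $F=0$.

Conversely, in the first case $N(X_l)=\Theta(X_l)=0$ for all $l$. In the second case $A$ is an elliptic curve, and $N(X_l)=\ZZ$ is generated by the class of the origin. So all $c_\phi$ vanish. Moreover $N(X_l)\otimes\QQ/\ZZ$ is the whole of $\Theta(X_{\kb})\simeq\QQ/\ZZ$, so $Q(X_l)=0$. In both cases Theorem~\ref{thm:global} shows that $\lambda$ is an isomorphism.
\end{proof}

\subsection{Examples}

\begin{example}[The kernel depends on the parity of $n$]\label{ex:kernel}
Let $C$ be a curve of genus $2$ over $\QQ$, with Jacobian $J$ and principal polarization $\phi$. Poonen and Stoll \cite{PS99} showed that $c_\phi\neq0$ for a positive proportion of the curves $y^2=f(x)$ with $\deg f=6$. For a set of density one, $f$ has Galois group $S_6$, and then $\mathrm{End}(J_{\overline\QQ})=\ZZ$ by \cite{Zar00}. Choose $C$ with both properties and put $X=\bPic^1_{C/\QQ}$.

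The Albanese variety of $X$ is $J$, and the divisor $C\subset X$ generates $\NS(X_{\overline\QQ})$. So $\Pic(X_{\overline\QQ})=J^\vee(\overline\QQ)\oplus\ZZ$ as a Galois module, and $\partial^1(\phi)\neq0$. Hence $\ker\lambda$ is zero for odd $n$ and is $\ZZ/2$ for even $n$.
\end{example}

\begin{example}[The term $\ker(n\,d_X)$]
Let $X$ be the cubic surface $x^3+ay^3+bz^3+cw^3=0$ over the rational function field $k=\mathbb C(a,b,c)$. Then $H^1(k,\Pic(X_{\kb}))=\ZZ/3$, while $\Br(X)/\Br(k)=0$ by a theorem of Tetsuya Uematsu \cite{Uem14}. So $\Br^+(X)=\ZZ/3$ and $d_X$ is injective. As $N(X)=Q(X)=0$, the map $\lambda_n$ is bijective on $\Br^+$, and $d_{X^{(n)}}\lambda_n=n\,d_X$. Therefore $\Brnr(X^{(n)})/\Br(k)$ is $\ZZ/3$ if $3$ divides $n$, and zero otherwise.
\end{example}

\begin{example}[Non-reduced Picard schemes]
Let $k$ be algebraically closed of characteristic $2$, and let $X$ be a product of two Enriques surfaces with $\bPic^\tau=\alpha_2$. Then $\Pic(X)$ is torsion-free, $A=0$, and $\Pi_2=\alpha_2\times\alpha_2$. For $a\in k$, the cocycle $1+ax_1y_2$ defines a theta group over $\Pi_2$, and distinct values of $a$ give distinct commutators. So the cokernel of $\lambda$ is infinite. Thus in positive characteristic the hypothesis of \cite{LLZ26} does not make $\lambda$ an isomorphism.
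\end{example}

\end{document}
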